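# The discrete Bryant representation for surfaces of arbitrary topology with umbilics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertrich-Jeromin's discrete Bryant representation produces horospherical nets, the discrete cmc-1 surfaces in hyperbolic space, on the lattice $\mathbb Z^2$. We prove that every compact piece of a cmc-1 surface other than a horosphere is a limit of horospherical nets. The topology and the umbilics are arbitrary, and the discrete period problem is solved exactly. If umbilics are present, we obtain the optimal order of convergence. The same holds for discrete isothermic minimal nets in $\mathbb R^3$.

## 1. Introduction

### The two representations

Write $H^3=\{FF^*:F\in SL_2(\mathbb C)\}$. Let $f:\Sigma\to H^3$ be a conformal cmc-1 immersion of a connected Riemann surface, not contained in a horosphere. By Bryant [6] and Umehara–Yamada [17], $f=FF^*$, where $F$ is holomorphic on the universal cover and

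$$dF=\alpha F,\qquad \alpha=N(G)\frac{Q}{dG},\qquad N(G)=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}.\tag{1}$$

Here $G$ is the hyperbolic Gauss map and $Q$ is the Hopf differential. The monodromy of $F$ lies in $SU(2)$. The form $\alpha$ is holomorphic and nowhere zero. So the umbilics, which are the zeros of $Q$, are the branch points of $G$, with the same orders.

A *flat coordinate* for a quadratic differential is a local function $w$ such that the differential is $dw^2$. An *$\varepsilon$-grid* is a decomposition of part of $\Sigma$ into squares of side $\varepsilon$, axis-parallel in flat coordinates, in which the zeros are vertices. A zero of order $k$ has valence $2k+4$. Other interior vertices have valence 4. On an edge $pq$ put $b_{pq}=(w_q-w_p)^2=\pm\varepsilon^2$.

A map $p\mapsto G_p\in\mathbb{CP}^1$ on the vertices is *discrete holomorphic* if on each face $0123$ its values are distinct and

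$$\frac{(G_0-G_1)(G_2-G_3)}{(G_1-G_2)(G_3-G_0)}=-1 .$$

For such a map define

$$B_{qp}=\frac{b_{pq}}{G_q-G_p}\begin{pmatrix}G_q&-G_pG_q\\1&-G_p\end{pmatrix},\qquad L_{qp}=\frac{I+B_{qp}}{\sqrt{1+b_{pq}}}\in SL_2(\mathbb C).\tag{2}$$

The matrix $B_{qp}$ is $b_{pq}$ times the projection onto the line $G_q$ along the line $G_p$. This also defines it when a value is $\infty$. We have $L_{pq}=L_{qp}^{-1}$, and on each face [10, §3]

$$B_{21}+B_{10}=B_{23}+B_{30},\qquad L_{21}L_{10}=L_{23}L_{30}.\tag{3}$$

Hence $F_q=L_{qp}F_p$ defines a *discrete frame* on the universal cover of the grid.

On $\mathbb Z^2$ this is Hertrich-Jeromin's system (H), with $F=\tau^{-1}$ up to scalar factors. His theorem [10, §4] says that $F_pF_p^*$ is a *horospherical net*, that is, a Darboux transform of its hyperbolic Gauss map $G_p$. With general edge labels, every horospherical net on $\mathbb Z^2$ arises in this way. The faces of the net are concircular and have the same cross ratios as those of $G_p$.

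On a surface with topology, both the Gauss map and the net must be single-valued. This is the *discrete period problem*.

### Previous results

The representation has been extended to linear Weingarten nets by Hoffmann–Rossman–Sasaki–Yoshida [11] and Pember–Polly–Yasumoto [15]. These representation theorems are local.

The closest approximation theorem I know is Lam's [12]. He defines a larger class of discrete cmc-1 surfaces and proves that it approximates **simply connected, umbilic-free** cmc-1 surfaces. He points out that nontrivial topology involves a period problem, which he does not treat.

Matthes [14] and Bücking–Matthes [7, 8] approximate conformal maps, isothermic surfaces and minimal surfaces by nets of cross ratio $-1$. They work locally and away from umbilics, where second-order estimates are available. For the different class of S-isothermic minimal surfaces, Bobenko–Hoffmann–Springborn [3] construct examples with umbilics and topology. Their convergence theorem, and its refinement [13], concern simply connected curvature-line patches.

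### New results

Call $(G,Q)$ *exceptional* if $Q=dG^2/R(G)^2$ for a polynomial $R$ of degree at most 2. Then $G$ is a Möbius image of $w$ or of $e^{cw}$, as for the catenoid cousins. Comparing orders of vanishing shows that exceptional surfaces have no umbilics.

**Theorem 1.** *Let $f$ be as above and let $K\subset\Sigma$ be compact. Let $k$ be the highest order of an umbilic in $K$, with $k=0$ if there is none, and put $\beta=2/(k+2)$.*

*There are holomorphic quadratic differentials $Q_\varepsilon\to Q$ near $K$, with the same zeros as $Q$, such that for all small $\varepsilon$ an $\varepsilon$-grid for $Q_\varepsilon$ covers $K$. This grid carries a single-valued discrete holomorphic map $G_\varepsilon$ with a frame $F_\varepsilon$ such that:*

**(a)** *The monodromy of $F_\varepsilon$ equals that of $F$. In particular, the horospherical net $f_\varepsilon=F_\varepsilon F_\varepsilon^*$ is single-valued.*

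**(b)** *$f_\varepsilon\to f$ and $G_\varepsilon\to G$ uniformly on all vertices, umbilics included. Outside any neighbourhood of the umbilics, the difference quotients of $f_\varepsilon-f$ along edges tend uniformly to zero.*

**(c)** *If $(G,Q)$ is not exceptional, then*
$$\max_p\Big(d_{H^3}\big(f_\varepsilon(p),f(p)\big)+d_{S^2}\big(G_\varepsilon(p),G(p)\big)\Big)\le C\varepsilon^\beta,$$
*and the difference quotients in* (b) *are $O\big(\varepsilon^\beta\sqrt{\log(1/\varepsilon)}\big)$.*

**(d)** *If $k\ge1$, the order $\varepsilon^\beta$ is optimal. Every net with concircular faces on this grid differs from $f$ by at least $c\varepsilon^\beta$ at some vertex, with $c>0$ independent of $\varepsilon$.*

In the metric induced by $f$, the longest edge has length of order $\varepsilon^\beta$. So (c) is first-order convergence in the mesh size.

**Theorem 2.** *The same holds for every nonplanar conformal minimal immersion*
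$$f=\operatorname{Re}\int\Big(\tfrac{1-G^2}2,\ \tfrac{i(1+G^2)}2,\ G\Big)\frac Q{dG}$$
*into $\mathbb R^3$ and the discrete minimal nets of Bobenko–Pinkall [5], given by*
$$f_q-f_p=\operatorname{Re}\Big[\Big(\tfrac{1-G_pG_q}2,\ \tfrac{i(1+G_pG_q)}2,\ \tfrac{G_p+G_q}2\Big)\frac{b_{pq}}{G_q-G_p}\Big].$$
*Here* (a) *means that the smooth and discrete $\mathbb C^3$-valued forms have equal periods. Thus the net closes up and has exactly the flux of $f$.*

The theorems remove both restrictions above, simple connectivity and absence of umbilics, and they need no symmetry. They apply, for example, to arbitrarily large compact pieces of trinoids and of surfaces of higher genus. They make no claim about ends.

### Method

We use the standard Hirota form of the cross-ratio equation [18]. With real unknowns it is Schramm's equation for orthogonal circle patterns [16], whose monotonicity is well known. The key observation is that its linearization remains coercive in a complex strip. This lets us glue exact local solutions at the branch points and poles of $G$.

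We close the periods with Brouwer's theorem. The deformations used for this follow the method of period-dominating sprays of Alarcón–Forstnerič [2].

## 2. Smooth preparations

Replace $\Sigma$ by the interior of a connected compact bordered surface that contains $K$ and no umbilics outside $K$. After an isometry, $\infty$ is not a critical value of $G$. Let $U$ be the set of umbilics and $P$ the set of poles of $G$. These sets are finite and disjoint, and the poles are simple. Put $S=U\cup P$.

Choose $p_0\notin S$. After an isometry fixing $\infty$, we may assume $F(p_0)=I$.

Choose simple loops $\gamma_1,\dots,\gamma_m$ at $p_0$ avoiding $S$, and one arc from $p_0$ to each $s\in S$. Choose them to meet only at $p_0$, and so that their union $\Gamma$ is a deformation retract of $\Sigma$. Let $\delta_s$ be the loop that follows the arc towards $s$, circles $s$, and returns. The $\gamma_j$ and $\delta_s$ generate $\pi_1(\Sigma\setminus S)$.

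**Lemma 1.** *On each loop or arc $e$ of $\Gamma$, let $\nu_e$ be a continuous complex 1-form. Fix an integer $d$. Suppose that $\sum_e\int_e\varphi\,\nu_e=0$ for every $\varphi\in\mathcal O(\Sigma)$ vanishing to order at least $d$ on $S\cup\{p_0\}$. Then all $\nu_e$ vanish.*

*Proof.* The set $\Gamma$ has empty interior, and its complement has no relatively compact component. By the Bishop–Mergelyan theorem [9], $\mathcal O(\Sigma)$ is dense in $C(\Gamma)$. Take $\varphi_0\in\mathcal O(\Sigma)$ with zeros of order $d$ on $S\cup\{p_0\}$ and no others. The measure $\varphi_0\sum\nu_e$ annihilates $\mathcal O(\Sigma)$, so it is zero. ∎

**Lemma 2.** *There are functions $h_\varepsilon=O(\varepsilon)$ in a fixed finite-dimensional subspace of $\mathcal O(\Sigma)$ with the following property. For small $\varepsilon$, the differential $Q_\varepsilon=e^{2h_\varepsilon}Q$ has an $\varepsilon$-grid covering any given compact set. Its vertices are alternately black and white, and all points of $S\cup\{p_0\}$ are black vertices.*

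*Proof.* By Lemma 1, the map $h\mapsto\big(\int_e e^h\sqrt Q\big)_e$ has surjective differential at $0$. Restrict it to a subspace on which this differential is bijective. The inverse function theorem gives $h_\varepsilon=O(\varepsilon)$ for which all these integrals lie in $2\varepsilon\mathbb Z[i]$.

Put $w=\int_{p_0}\sqrt{Q_\varepsilon}$. Continuation along $\gamma_j$ or $\delta_s$ changes $w$ into $\pm w+c$ with $c\in2\varepsilon\mathbb Z[i]$. Such maps preserve the checkerboard-coloured lattice $\varepsilon\mathbb Z[i]$. So its square grid pulls back to $\Sigma$ and has the stated properties. ∎

In the next two lemmas, $w$ is a flat coordinate for $Q$ and a prime denotes $d/dw$. Put $M=N(G)/G'$ and $A=F^{-1}MF$, so that $F'=MF$.

**Lemma 3.** *Let $X\in\mathfrak{sl}_2(\mathbb C)$ and $\tau=\operatorname{tr}(XA)$. If $\tau\equiv0$, then $X=0$. If $\tau$ is a nonzero constant, then $(G,Q)$ is exceptional.*

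*Proof.* Let $\mathcal S$ be the Schwarzian derivative of $G$ with respect to $w$. The functions $1/G'$, $G/G'$, $G^2/G'$ form a basis of solutions of
$$y'''+2\mathcal Sy'+\mathcal S'y=0.\tag{4}$$
So $M$ solves (4), and $M,M',M''$ form a basis of $\mathfrak{sl}_2$ at each point. Direct calculation gives $[M',M]=-2M$, and therefore $[M'',M]=-2M'$.

Put $Y=FXF^{-1}$. For any matrix function $Z$ we have $(\operatorname{tr}YZ)'=\operatorname{tr}Y(Z'+[Z,M])$. Thus
$$\tau=\operatorname{tr}YM,\quad \tau'=\operatorname{tr}YM',\quad\tau''=\operatorname{tr}Y(M''-2M),\quad\tau'''=\operatorname{tr}Y(M'''-4M').$$
The first three formulas prove the first claim. The fourth gives
$$\tau'''+(2\mathcal S+4)\tau'+\mathcal S'\tau=0.$$
If $\tau$ is a nonzero constant, then $\mathcal S'=0$, so the constant $1$ solves (4). Hence $G'=R(G)$ with $\deg R\le2$. ∎

For a holomorphic 1-form $\sigma$ on $\Sigma$, define along paths from $p_0$
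$$h_\sigma=\int\sigma,\qquad G_\sigma=G(p_0)+\int e^{h_\sigma}dG,\qquad\alpha_\sigma=N(G_\sigma)\frac Q{dG_\sigma}.$$
Let $H_j(\sigma)$ be the transport of $dF=\alpha_\sigma F$ along $\gamma_j$. For small $\sigma$, define the period map $\Pi=(\Pi^1,\Pi^2,\Pi^3)$ by
$$\Pi^1=\Big(\int_{\gamma_j}\sigma\Big)_j,\qquad\Pi^2=\Big(\int_\gamma dG_\sigma\Big)_\gamma,\qquad\Pi^3=\Big(\log\big(H_j(0)^{-1}H_j(\sigma)\big)\Big)_j.$$
In $\Pi^2$, the loop $\gamma$ runs over the $\gamma_j$ and the $\delta_s$ with $s\in P$. We have $\Pi(0)=0$.

**Lemma 4.** *If $(G,Q)$ is not exceptional, there is a finite-dimensional space $W$ of holomorphic 1-forms on which $d\Pi(0)$ is bijective.*

*Proof.* We show that $d\Pi(0)$ is surjective, in three triangular steps.

First, Lemma 1, applied to multiples of a fixed nonzero holomorphic form, shows that $\Pi^1$ is onto.

Second, let $\sigma=dh$ with $h(p_0)=0$. Then $\Pi^1=0$, and the variation of $\Pi^2$ is $(\int_\gamma h\,dG)_\gamma$. Its $\delta_s$-component is a nonzero multiple of $dh(s)$, which can be prescribed freely. By Lemma 1, the $\gamma_j$-components can then be adjusted freely using functions that vanish to second order on $S$.

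Third, let $\sigma=d(d\varphi/dG)$, where $\varphi\in\mathcal O(\Sigma)$ vanishes to order $k+2$ on $S\cup\{p_0\}$. The variation of $G$ is $\varphi$, so the variations of $\Pi^1$ and $\Pi^2$ vanish. With $\xi=\varphi/G'$, the variation of $M$ is $\xi M'-\xi'M$. Since $A'=F^{-1}M'F$ and $\xi(p_0)=0$, the variation of $\Pi^3_j$ is
$$\int_{\gamma_j}(\xi A'-\xi'A)\,dw=2\int_{\gamma_j}\frac\varphi{G'}\,dA .$$
Suppose that $(X_j)\in\mathfrak{sl}_2^m$ annihilates all these variations under the trace pairing. By Lemma 1, $\operatorname{tr}(X_jA)$ is constant along $\gamma_j$, and hence constant. Lemma 3 gives $X_j=0$. ∎

Until Section 7, we assume that $(G,Q)$ is not exceptional.

## 3. An approximate discrete Gauss map

From now on, $w$ is a flat coordinate for $Q_\varepsilon$, and $\sigma$ lies in a fixed small ball of $W$. All estimates are on fixed compact subsets of $\Sigma$ or of its universal cover. Their constants are independent of $\varepsilon$ and $\sigma$.

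Using flat distance, put
$$r=\min\big(1,\ \varepsilon+\operatorname{dist}(\cdot,S)\big).$$
Put $\beta_s=2/(k_s+2)$ at an umbilic $s$ of order $k_s$, and $\beta_s=1$ at a pole. Thus $\beta\le\beta_s\le1$.

### The Hirota equation

Label each face $0123$ counterclockwise, with $0$ and $2$ black. Write $\Delta y=y_2-y_0$ and $\Delta'y=y_3-y_1$. Let $\|\cdot\|$ be the unweighted $\ell^2$ norm over faces.

Given nonzero numbers $x_p$, put
$$\eta_{pq}=(w_q-w_p)\,x_px_q.\tag{5}$$
Then $\eta_{01}\eta_{23}/(\eta_{12}\eta_{30})=-1$. So if $\eta$ is closed, its primitive is discrete holomorphic. Closedness on a face means
$$x_0x_1+ix_1x_2-x_2x_3-ix_3x_0=0 .$$
If $x_2/x_0=e^t$ with $t$ in the strip $\mathbb S=\{|\operatorname{Im}t|<\pi/2\}$, this reads
$$\frac{x_3}{x_1}=e^{\Phi(t)},\qquad\Phi(t)=\log\frac{1+ie^t}{e^t+i},\qquad\Phi(0)=0.\tag{6}$$
The function $\Phi$ is odd and holomorphic on $\mathbb S$, and
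$$\Phi'(t)=\frac i{\cosh t},\qquad\operatorname{Re}\frac1{\cosh t}>0\quad\text{on }\mathbb S.\tag{7}$$
For general $x$, define the *defect* $E$ of the face by $x_3/x_1=e^{\Phi(t)+E}$, using the principal logarithm. Both $t$ and $E$ change sign under the other admissible labelling of the face.

We will use one consequence of Taylor's formula. Let $A_1,A_2$ be holomorphic on a face, and let $y=\frac12(A_1\pm\overline{A_2})$. In such expressions the sign is $+$ at black vertices and $-$ at white ones. Since $w_3-w_1=i(w_2-w_0)$, expansion about the centre gives
$$\Delta'y-i\Delta y=O\big(\varepsilon^3\sup(|A_1'''|+|A_2'''|)\big).\tag{8}$$

### Exact local solutions

Near $s\in S$, normalize $w(s)=0$ and put $n=r/\varepsilon$.

**At a pole**, take $x^{\rm mod}=1/w$. Then $\eta_{pq}=1/w_p-1/w_q$ is closed on every face not containing $s$. On such a face $e^t=w_0/w_2$. The point $s$ lies outside the closed circumdisc of the face, so $\operatorname{Re}(w_0/w_2)>0$. Hence $t\in\mathbb S$. Also $t=O(1/n)$.

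**At an umbilic**, we use the discrete power function, for which we quote two results.

> For $0<a<2$ there is a map $Z:\mathbb Z_{\ge0}+i\mathbb Z_{\ge0}\to\mathbb C$ of cross ratio $-1$, with $Z(0)=0$, that sends the two half-axes into the rays of arguments $0$ and $a\pi/2$. Its faces are positively oriented kites. All edges at an even vertex have equal length, and all angles at odd vertices are $\pi/2$ (Agafonov–Bobenko [1, Theorem 1 and Proposition 1]). After multiplication by a positive constant,
> $$Z(\zeta)=a^{-1}\zeta^a\big(1+O(|\zeta|^{-2})\big)\qquad(|\zeta|\to\infty)$$
> (Bobenko–Its [4, Theorem 1]).

Take $a=2-\beta_s$. Since $(2k_s+4)a\pi/2=2\pi(k_s+1)$, repeated reflection extends $Z$ to a single-valued map on the cone of $2k_s+4$ quadrants. Put $Z_\varepsilon(w)=\varepsilon^aZ(w/\varepsilon)$.

At a black vertex, let $x^{\rm mod}$ be the common length of the adjacent edges of $Z_\varepsilon$, divided by $\varepsilon$. At a white vertex, define $x^{\rm mod}$ by requiring (5) for $\eta=dZ_\varepsilon$. The right angles make this independent of the edge used.

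Then $x^{\rm mod}$ solves (6) with real $t$. Taking differences in the asymptotic formula gives, at vertices other than $s$,
$$x^{\rm mod}=x^\infty e^\theta,\qquad\theta=O(1/n),\qquad x^\infty=\begin{cases}|w|^{1-\beta_s}&\text{at black vertices},\\(w/|w|)^{1-\beta_s}&\text{at white vertices}.\end{cases}\tag{9}$$
In particular, $t=O(1/n)$.

For both models, $t$ depends only on the lattice position of the face and tends to $0$ at infinity. So it ranges over a fixed compact subset of $\mathbb S$.

### Gluing

Choose $\psi\in\mathcal O(\Sigma)$ with the same zero divisor as $Q$. Start with
$$x=\exp\tfrac12\Big(\log\frac{dG}{dw}+h_\sigma\pm\tfrac12\overline{\log\psi}\Big),\tag{10}$$
using continuous branches on each face. The form (5) is independent of the branches and of the sign of $w$. It is defined on the universal cover of $\Sigma$. The ratios $x_2/x_0$ and $x_3/x_1$ are defined on $\Sigma$ itself.

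The term containing $\psi$ makes (10) match (9). Indeed, near an umbilic $z=w^{\beta_s}$ is a holomorphic coordinate. Both $\log(dG/dw)$ and $\frac12\log\psi$ equal $(1-\beta_s)\log w$ plus a holomorphic function of $z$. Set $x^\infty=1/w$ at poles. Then near every $s\in S$, formula (10) takes the form
$$x=x^\infty e^y,\qquad y=\tfrac12(A_1\pm\overline{A_2}),$$
where $A_1,A_2$ are uniformly bounded holomorphic functions of $w^{\beta_s}$. Their $l$-th derivatives in $w$ are $O(|w|^{\beta_s-l})$ for $l\ge1$.

We modify $x$ in two ways.

* Near an umbilic $s$, replace $x^\infty$ by $x^\infty e^{\chi\theta}$, and use $x^{\rm mod}$ at $s$ itself. Here $\chi(|w|)$ is a fixed smooth cutoff with small support, equal to 1 near $s$.
* At the four neighbours of a pole $s$, replace $y$ by the common value $\frac12(A_1-\overline{A_2})(s)$. We leave $x$ undefined at $s$.

From now on, $x$ denotes the modified function. Call a face *ordinary* if it contains no pole.

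**Lemma 5.** *On ordinary faces, $t=\log(x_2/x_0)$ lies in a fixed compact subset of $\mathbb S$, and $\|E\|\le C\varepsilon^\beta$.*

*Proof.* Near $s\in S$ we have $x=x^{\rm mod}e^y$, and
$$\Delta y=O(\varepsilon^{\beta_s}n^{\beta_s-1}),\qquad\Delta'y-i\Delta y=O(\varepsilon^{\beta_s}n^{\beta_s-3}).$$
For large $n$, the second estimate is (8). For bounded $n$, which includes the faces modified at a pole, both differences are $O(\varepsilon^{\beta_s})$.

Thus $t=t^{\rm mod}+\Delta y$ stays in a compact subset of $\mathbb S$. The model solves (6), and $\Phi'(t)=i+O(|t|^2)$. Therefore
$$E=\Delta'y-\Phi(t^{\rm mod}+\Delta y)+\Phi(t^{\rm mod})=\Delta'y-i\Delta y+O(n^{-2}|\Delta y|)=O(\varepsilon^{\beta_s}n^{\beta_s-3}).$$
There are $O(j)$ faces with $j\le n<j+1$. So these faces contribute $O(\varepsilon^{2\beta_s})$ to $\|E\|^2$.

On the remaining faces, $r$ is bounded below. There $t=O(\varepsilon)$ and
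$$E=(\Delta'-i\Delta)\log x+O(\varepsilon^3).$$
By (8), this is $O(\varepsilon^3)$ apart from the term $(\Delta'-i\Delta)(\chi\theta)$ in the cutoff annuli.

In those annuli, $\Delta'-i\Delta$ gives $O(\varepsilon^3)$ when applied to $\log x^{\rm mod}$, by (6), and when applied to $\log x^\infty$, by (8). Hence $(\Delta'-i\Delta)\theta=O(\varepsilon^3)$. Moreover $\theta=O(\varepsilon)$, and $\chi$ varies by $O(\varepsilon)$ on a face. So $E=O(\varepsilon^2)$. The $O(\varepsilon^{-2})$ remaining faces therefore contribute $O(\varepsilon^2)$ to $\|E\|^2$. ∎

Let $\eta$ now denote the form (5) of this $x$ for $\sigma=0$, on edges not ending at a pole. Outside a fixed neighbourhood of $U$,
$$\eta_{pq}=\big(G(q)-G(p)\big)\big(1+O(\varepsilon)\big).\tag{11}$$
Away from the poles this is Taylor's formula. Near a pole, use that $w_pw_q(G(q)-G(p))/(w_q-w_p)$ is holomorphic in $(w_p,w_q)$ and equals $e^{A_1}$ on the diagonal.

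Near an umbilic $s$, (9) gives
$$|\eta_{pq}|\asymp\varepsilon r^{1-\beta_s},\qquad\eta_{pq}=G(q)-G(p)+O(\varepsilon^2r^{-\beta_s}).\tag{12}$$

## 4. Correction to an exact solution

Let $\Omega\Subset\Sigma$ be obtained by removing a thin collar. Choose it to contain $K$, $\Gamma$ and all the loops above. Each time we integrate a closed discrete form or a flat connection, we shrink $\Omega$ slightly, so that all cells meeting the new domain lie in the old one. This happens three times and does not change the topology.

Let $\mathcal H$ be the space of complex functions on the black vertices outside $P$ that vanish outside $\overline\Omega$. Let $\mathcal P$ be the orthogonal projection onto $\Delta\mathcal H$ in the $\ell^2$ space of ordinary faces meeting $\overline\Omega$. Define, face by face,
$$J(\xi)=\Phi(t+\xi)-\Phi(t)-E .$$

**Lemma 6.** *For small $\varepsilon$ there is $u\in\mathcal H$, depending continuously on $\sigma$, such that*
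$$\mathcal PJ(\Delta u)=0,\qquad\|\Delta u\|+\|J(\Delta u)\|\le C\varepsilon^\beta .$$

*Proof.* On $\Delta\mathcal H$, put $\mathcal L\xi=\mathcal P(\Phi'(t)\xi)$. By (7) and Lemma 5,
$$|\langle\mathcal L\xi,\xi\rangle|\ge\sum\operatorname{Re}\frac1{\cosh t}\,|\xi|^2\ge c\|\xi\|^2.$$
So $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le1/c$.

Write $J(\xi)=\Phi'(t)\xi+\mathcal R(\xi)-E$. The $\ell^2$ norm dominates the maximum norm. Hence, for small $\|\xi\|$ and $\|\xi'\|$,
$$\|\mathcal R(\xi)-\mathcal R(\xi')\|\le C(\|\xi\|+\|\xi'\|)\,\|\xi-\xi'\|.$$
Thus $\xi\mapsto\mathcal L^{-1}\mathcal P(E-\mathcal R(\xi))$ is a contraction of a ball of radius $C'\varepsilon^\beta$, uniformly in $\sigma$. Its fixed point is the required $\Delta u$. It determines $u$, because every black vertex outside $P$ is joined to the exterior of $\Omega$ by diagonals of ordinary faces. ∎

Extend $J=J(\Delta u)$ by zero to the faces containing a pole. The equation $\mathcal PJ=0$ says that $J$ sums to zero around each black vertex of $\Omega\setminus P$, when that vertex is labelled $0$ in each adjacent face. The same holds trivially at the poles. So there is a function $v$ on the white vertices of the universal cover $\widetilde\Omega$ with $\Delta'v=J$.

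Put $\tilde x=xe^u$ at black vertices and $\tilde x=xe^v$ at white vertices. Let $\eta^\sigma$ be the form (5) of $\tilde x$.

On an ordinary face,
$$\tilde x_2/\tilde x_0=e^{t+\Delta u},\qquad\tilde x_3/\tilde x_1=e^{\Phi(t)+E+J}=e^{\Phi(t+\Delta u)}.$$
So **$\eta^\sigma$ is exactly closed on every ordinary face.**

On a face whose vertex $0$ is a pole, we have $v_1=v_3$ and $y_1=y_3$. Hence $w_1\tilde x_1=w_3\tilde x_3$. Since $w_3=iw_1$, this gives
$$\eta^\sigma_{12}=\eta^\sigma_{23}.\tag{13}$$
This is exactly the condition for cross ratio $-1$ when the value at vertex $0$ is $\infty$.

It remains to estimate $u$ and $v$. A *box* is a square block of faces with no umbilic in its interior. Normalize $v$ to have mean zero on one box of side $\asymp1$. Put $\lambda(\rho)=\sqrt{\log(2/\rho)}$.

**Lemma 7.** *On a straight edge path of length $\rho\in[\varepsilon,1]$, the means of $|u|$ and $|v|$ are at most $C\varepsilon^\beta\lambda(\rho)$.*

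*Proof.* Give $u$ at each pole its value at a diagonal neighbour. This increases $\|\Delta u\|$ by at most a constant factor. Let $g$ be $u$ or $v$, and let $dg$ be its differences along diagonals. Then $\|dg\|\le C\varepsilon^\beta$ on compact sets, and $g$ has mean zero on a reference box of side $\asymp1$. For $u$, take this box outside $\overline\Omega$.

Let $g_D$ be the mean of $g$ on an $l\times l$ box $D$. The discrete Poincaré inequality gives
$$\sum_D|g-g_D|^2\le Cl^2\|dg\|_D^2.$$
Let $\ell$ be a side of $D$. Summing differences along zigzags perpendicular to $\ell$ gives
$$\frac1l\sum_\ell|g-g_D|\le\frac C{l^2}\sum_D|g-g_D|+\frac Cl\sum_D|dg|\le C\|dg\|_D.\tag{14}$$

By subdividing the path, we may assume that $\rho$ is smaller than a fixed constant. The path is then a side of a box $D_0$. Move away from the nearest umbilic through adjacent boxes, doubling the side each time until it is $\asymp1$. Then reach the reference box in boundedly many further steps.

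This gives a chain of $O(\log(2/\rho))$ boxes $D_j$ with bounded overlap. Consecutive boxes have comparable sizes and share a fixed proportion of a side. By (14), their means differ by at most $C(\|dg\|_{D_j}+\|dg\|_{D_{j+1}})$. Sum over the chain and apply the Cauchy–Schwarz inequality. ∎

On an edge, put $\omega=\varepsilon^\beta+|u|+|v|$, with $u$ and $v$ evaluated at its endpoints. Lemma 7 gives
$$\varepsilon\sum\omega\le C\varepsilon^\beta\rho\,\lambda(\rho)\quad\text{on straight paths of length }\rho,\qquad\max\omega\le C\varepsilon^\beta\lambda(\varepsilon).\tag{15}$$
Since $h_\sigma$ varies by $O(\varepsilon^\beta)$ on a face,
$$\eta^\sigma_{pq}=\eta_{pq}\exp\big(h_\sigma(p)+O(\omega)\big).\tag{16}$$

## 5. Closing the periods

Replace the loops $\gamma_j$ and $\delta_s$ by edge loops at $p_0$ that are homotopic to them in $\Omega\setminus S$. Choose these to consist of boundedly many straight segments and to stay a fixed distance from $S$. This does not change $\Pi$.

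Along the lift of each loop, define a discrete Gauss map by summing $\eta^\sigma$, starting from $G(p_0)$. Define $L$ by (2). The discrete period map $\Pi_\varepsilon(\sigma)$ has the following components:

* $\Pi^1_{\varepsilon,j}$ is $\int_{\gamma_j}\sigma$ plus the additive period of $v$ along $\gamma_j$.
* $\Pi^2_{\varepsilon,\gamma}=\sum_\gamma\eta^\sigma$.
* $\Pi^3_{\varepsilon,j}=\log\big(H_j(0)^{-1}\prod_{\gamma_j}L\big)$, with the product in transport order.

This map is continuous in $\sigma$. We claim that
$$|\Pi_\varepsilon(\sigma)-\Pi(\sigma)|\le C_0\varepsilon^\beta.\tag{17}$$

A period of $v$ is the difference of its means over a segment of length $\asymp1$ and a deck translate of that segment. So it is $O(\varepsilon^\beta)$ by Lemma 7.

By (11), (15) and (16), the discrete Gauss map is $G_\sigma+O(\varepsilon^\beta)$ along each loop. This proves the claim for $\Pi^2$.

Formula (2) and $Q_\varepsilon=(1+O(\varepsilon))Q$ then give $L_{qp}=I+\int_p^q\alpha_\sigma+O(\varepsilon\omega)$. So $L_{qp}$ differs from the smooth transport by $O(\varepsilon\omega)$. These errors sum to $O(\varepsilon^\beta)$ by (15), which proves (17).

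Identify $W$ with the target of $\Pi$ by means of $d\Pi(0)$. Then $\Pi(\sigma)=\sigma+O(|\sigma|^2)$. By (17), for small $\varepsilon$ the map $\sigma\mapsto\sigma-\Pi_\varepsilon(\sigma)$ sends the closed ball of radius $2C_0\varepsilon^\beta$ into itself. Brouwer's theorem gives
$$\sigma=O(\varepsilon^\beta)\quad\text{with}\quad\Pi_\varepsilon(\sigma)=0 .$$
Fix this $\sigma$. The three components have the following consequences.

1. The deck transformation $\gamma_j$ multiplies $\eta^\sigma$ by $\exp\Pi^1_{\varepsilon,j}=1$. So $\eta^\sigma$ descends to $\Omega$.
2. The loops in $\Pi^2_\varepsilon$ generate $H_1(\Omega\setminus P)$. So $\eta^\sigma=dG_\varepsilon$ for a single-valued $G_\varepsilon$ with $G_\varepsilon(p_0)=G(p_0)$. Put $G_\varepsilon=\infty$ on $P$. By (5) and (13), $G_\varepsilon$ is discrete holomorphic on all faces.
3. By (3), the connection $L$ of $G_\varepsilon$ is flat. Its transport along $\gamma_j$ is $H_j(0)$. So the frame $F_\varepsilon$ with $F_\varepsilon(p_0)=I$ has the monodromy of $F$.

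This proves (a).

## 6. Convergence

Join $p_0$ to a given vertex $p$ by boundedly many straight segments. We may assume that all but the last stay a fixed distance from $S$. If $p$ is near $s\in S$, take the last segment on a grid ray that leaves $p$ away from $s$, within a quadrant at $s$.

On this segment, the part where $r\asymp\rho$ has length $O(\rho)$. Decompose dyadically and apply (15). It follows that, in sums along the path weighted by powers of $r$, we may replace $\omega$ by $\varepsilon^\beta\lambda(r)$. Since $\sigma=O(\varepsilon^\beta)$, formula (16) now reads $dG_\varepsilon=\eta\,(1+O(\omega))$.

**The Gauss map.** Away from $S$, (11) gives $G_\varepsilon-G=O(\varepsilon^\beta)$. Near an umbilic, (12) bounds the additional error by
$$C\sum\big(\varepsilon r^{1-\beta_s}\omega+\varepsilon^2r^{-\beta_s}\big)=O(\varepsilon^\beta).$$
Near a pole, (11) bounds it by
$$C\sum\varepsilon r^{-2}\omega=O\big(\varepsilon^\beta\lambda(r(p))/r(p)\big).$$
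There $|G|\asymp1/r$, so at vertices other than the pole
$$G_\varepsilon=G\,\big(1+O(\varepsilon^\beta\lambda(r))\big).\tag{18}$$
The spherical error is thus $O(\varepsilon^\beta r\lambda(r))=O(\varepsilon^\beta)$. At the pole itself it is zero.

**The frame.** Let $T_{qp}=F(q)F(p)^{-1}$ be the smooth transport along an edge.

Away from $U$, the matrix $B_{qp}$ formed from the smooth values $G(p),G(q)$ equals $\int_p^q\alpha+O(\varepsilon^2)$. By Möbius covariance, this also holds at and near poles. Near a pole, (11) and (18) show that passing from $G$ to $G_\varepsilon$ changes each entry of $B_{qp}$ by a relative error $O(\omega+\varepsilon^\beta\lambda(r))$. Therefore, away from $U$,
$$|L_{qp}-T_{qp}|\le C\varepsilon\big(\omega+\varepsilon^\beta\lambda(r)\big).\tag{19}$$

Near an umbilic, both $|B_{qp}|$ and $\int_p^q|\alpha|$ are $O(\varepsilon r^{\beta_s-1})$, by (12). For large $r/\varepsilon$, (12) also shows that $B_{qp}$ agrees with $\int_p^q\alpha$ up to a relative error $O(\omega+\varepsilon/r)$. Hence, on all edges near the umbilic,
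$$|L_{qp}-T_{qp}|\le C\varepsilon r^{\beta_s-1}(\omega+\varepsilon/r).\tag{20}$$

The errors (19) sum to $O(\varepsilon^\beta)$ along the path. Since $0<\beta_s<1$ at an umbilic, the errors (20) sum to at most
$$C\varepsilon^\beta\int_0^1r^{\beta_s-1}\lambda(r)\,dr+C\varepsilon^{\beta_s}\sum_{n\ge1}n^{\beta_s-2}=O(\varepsilon^\beta).$$
Now multiply the identities
$$F(q)^{-1}F_\varepsilon(q)=\big(I+F(q)^{-1}(L_{qp}-T_{qp})F(p)\big)\,F(p)^{-1}F_\varepsilon(p)$$
along the path. This gives $F_\varepsilon=F+O(\varepsilon^\beta)$, and so $f_\varepsilon=f+O(\varepsilon^\beta)$.

Finally, $f_\varepsilon(q)=L_{qp}f_\varepsilon(p)L_{qp}^*$ and $f(q)=T_{qp}f(p)T_{qp}^*$. Away from $U$ we have $T_{qp}=I+O(\varepsilon)$. By (15) and (19),
$$(f_\varepsilon-f)(q)-(f_\varepsilon-f)(p)=O\big(\varepsilon^{1+\beta}\lambda(\varepsilon)\big).$$
This proves (c), and hence (b), for nonexceptional data.

## 7. Completion of the proofs

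### Exceptional data

Let $Q=dG^2/R(G)^2$. Keep $G$ fixed and replace $Q$ by $e^hQ$, where $h\in\mathcal O(\Sigma)$ vanishes to third order at $p_0$.

The differential of the monodromy at $h=0$ is $h\mapsto(\int_{\gamma_j}hA\,dw)_j$. It is onto $\mathfrak{sl}_2^m$ by Lemma 1 and the first part of Lemma 3. Restrict to a space of dimension $3m+1$ on which it is still onto. The implicit function theorem gives nonzero functions $h_\nu\to0$ such that $(G,e^{h_\nu}Q)$ has the same monodromy as $(G,Q)$. These data define cmc-1 immersions $f^{(\nu)}$ that converge to $f$ smoothly on compact sets.

These data are not exceptional. Indeed, suppose $e^{h_\nu}Q=dG^2/R_1(G)^2$ with $\deg R_1\le2$. Then $R_1(G)=\pm e^{-h_\nu/2}R(G)$. Since $G$ is a local coordinate at $p_0$, the polynomials $R_1$ and $\pm R$ have the same 2-jet at $G(p_0)$. So they coincide, which forces $h_\nu=0$.

Apply the case already proved to each $f^{(\nu)}$, and let $\nu=\nu(\varepsilon)\to\infty$ sufficiently slowly. This proves (a) and (b) for exceptional data.

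### Optimality

Let $s$ be an umbilic of order $k\ge1$. In a conformal model of $H^3$, the map $f$ is a conformal immersion in the coordinate $w^\beta$. Take a face at $s$ and rescale the images of its four vertices by $\varepsilon^{-\beta}$. Up to similarity, they converge to
$$0,\qquad1,\qquad(1+i)^\beta,\qquad i^\beta .$$
These points are concircular only if $2^{\beta/2}\cos(\beta\pi/4)=1$. The logarithm of the left side is strictly concave in $\beta$ and vanishes at $0$ and $1$. So equality fails for $0<\beta<1$.

Concircularity is a closed condition near a quadruple of distinct points. Hence any concircular quadruple differs from the four image points by at least $c\varepsilon^\beta$. This proves (d) and completes the proof of Theorem 1. ∎

### Proof of Theorem 2

The smooth $\mathbb C^3$-valued form is the image of $\alpha$ under a fixed linear isomorphism $\mathfrak{sl}_2\to\mathbb C^3$. The discrete form is the image of the trace-free part $B^\circ_{qp}$ of $B_{qp}$. This form is antisymmetric in $p,q$, and it is closed by (3).

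Normalize $G$ by a rotation of $\mathbb R^3$. In the proof above, replace frames by primitives, products of $L$ by sums of $B^\circ$, and $\Pi^3_j$ by $\int_{\gamma_j}(\alpha_\sigma-\alpha)$.

In Lemmas 3 and 4, take $A=M$. Then $\tau=\operatorname{tr}(XM)=R(G)/G'$, where $\deg R\le2$ and $R=0$ only for $X=0$. So Lemma 3 is immediate, and the proof of Lemma 4 is unchanged.

Sections 3 and 4 involve only $G$ and $Q$. The estimates (19) and (20) were derived from the same bounds for $B_{qp}-\int_p^q\alpha$, so they hold for $B^\circ_{qp}-\int_p^q\alpha$. The same is true of the edge estimate in Section 5. The arguments of Sections 5 to 7 therefore apply with sums in place of products. ∎
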